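\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{stmaryrd,hyperref}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Global stability of fronts in dissipative FPUT chains]{Global stability of fronts and the piston problem in dissipative Fermi-Pasta-Ulam-Tsingou chains}
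\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dynamics of Fermi-Pasta-Ulam-Tsingou chains with linear dissipation and contact forces of Hertzian type. For large damping we prove that the compression front between two given states is globally asymptotically stable. Localized perturbations of any size converge uniformly to a moving translate of the front, and the damping threshold does not depend on the perturbation. The same front is the long-time limit of a half-infinite chain pushed by a piston. In particular, in a Hertzian chain at rest with any positive damping, every sufficiently slow piston generates a front. The proof uses a Lyapunov functional obtained by minimizing a relative energy over monotone profiles.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of the damped chain
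\begin{equation}\label{chain}
\ddot q_n=\Phi'(q_{n+1}-q_n)-\Phi'(q_n-q_{n-1})+\gamma(\dot q_{n+1}-2\dot q_n+\dot q_{n-1})
\end{equation}
with $\gamma>0$. We write $f=\Phi'$ for the elastic force. The main example is the generalized Hertz law
\begin{equation}\label{hertz}
f(r)=\max(r,0)^\alpha,\qquad \alpha>1,
\end{equation}
where $\alpha=3/2$ describes a chain of spherical beads \cite{Nes}. In terms of the compressions $r_n=q_{n+1}-q_n$ and the velocities $v_n=-\dot q_n$, the system reads
\begin{equation}\label{sys}
\dot r_n=v_n-v_{n+1},\qquad
\dot v_n=f(r_{n-1})-f(r_n)+\gamma(v_{n-1}-2v_n+v_{n+1}).
\end{equation}

When a granular chain is pushed at constant speed, experiments and simulations show a steady compression front moving away from the piston \cite{Nes,HN,MD,Jam}. Without damping, fronts exist only under an equal-area condition \cite{HR}, which excludes \eqref{hertz}. Herrmann, James and Matthies \cite{HJM} proved that for large $\gamma$ and strictly convex forces there is a monotone front with exponential tails. It is unique near the solution of a limiting ordinary differential equation. Their result concerns the traveling wave equation. It leaves open whether the front is stable, and whether a piston actually produces it. The second question involves large data, since a chain at rest is not close to any front.

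For semi-discrete conservation laws, nonlinear stability of shock profiles has been derived from spectral hypotheses, for small perturbations \cite{BHR,BHSZ}. More is known for the continuum analogue of \eqref{sys}, the barotropic Navier--Stokes system. Small perturbations of weak shocks were treated in \cite{MN}, and those of strong shocks in \cite{VY} by means of an effective velocity. For the half-line, with the shock already formed and far from the wall, see \cite{MM,Cha}. Kang and Vasseur \cite{KV} proved a weighted contraction for large perturbations of weak shocks; see also \cite{ZZ}. Wu and Yuan \cite{WY} treated strong shocks under perturbations of small energy. Mei and Yuan \cite{MY} recently removed the smallness of both the shock and the perturbation, for power-law pressures and viscosities.

We answer both questions for large damping and a class of contact forces that contains \eqref{hertz}, with or without precompression. The front attracts all localized perturbations, whatever their size. It also attracts all localized initial states of the piston problem, including the state of rest. Contacts may open during the evolution.

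Our Lyapunov functional is modeled on that of Mei and Yuan \cite{MY}. We take from them the idea of weighting a relative energy by the reciprocal of a comparison pressure and minimizing over all monotone comparison profiles. The logarithmic penalty, and the use of the Euler--Lagrange equation to cancel the viscous term, are also theirs. Their identity relies on the chain rule in space, an explicit equation for the profile, and a positive pressure. A chain has no spatial chain rule, its front solves an advance-delay equation, and the Hertzian force can vanish.

We deal with this as follows. The lattice state is compared with a profile on the real line, using point values for compressions and cell averages for velocities. Joint convexity of the relative energy replaces the chain rule. The penalty is built from the exact lattice front, and its strength is chosen so that the dissipation does not degenerate at open contacts. What remains is a lattice defect that vanishes on the front. The central estimate, Proposition \ref{prop:defect}, bounds this defect by a small multiple of the dissipation for all states.

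\subsection*{Outline of the paper}
Section 2 gives the assumptions and the main results. Section 3 collects properties of the front and of the relative energy. In Section 4 we construct the Lyapunov functional and show that it decreases. Convergence is proved in Section 5. Two postponed proofs are given in Section 6.

\section{Problem formulation}

\subsection{Contact forces}
Throughout the paper we assume:
\begin{itemize}
\item[(H)] The force $f$ is continuous and vanishes on $(-\infty,0]$. On $(0,\infty)$ it is of class $C^2$ with $f',f''>0$, and $a:=f/f'$ is concave.
\end{itemize}
The Hertz law has $a(r)=r/\alpha$. Further examples, given here for $r>0$, are $r^\alpha(1+br)$ and $r^\alpha e^{br}$ with $\alpha\ge1$ and $b>0$, as well as $e^r-1$. We set $\Phi(r)=\int_0^rf$.

Convexity of $f$ gives $0<a(r)\le r$. Since $a$ is concave, both $a(r)$ and $r/a(r)$ are nondecreasing. Hence
\[
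\alpha_0:=\lim_{r\downarrow0}rf'(r)/f(r)\ge1
\]
exists, and $f(r)\ge C^{-1}r^{\alpha_1}$ on $(0,1]$ for each $\alpha_1>\alpha_0$. On bounded subsets of $(0,\infty)$ we have
\begin{equation}\label{fbounds}
f\le Cr,\qquad rf'\le Cf,\qquad rf\le C\Phi,\qquad rf''\le C.
\end{equation}
The third bound follows by integrating the second, and the last follows from $f''=(1-a')f'/a$. As $f$ is locally Lipschitz, \eqref{sys} is locally well posed in $\ell^\infty$.

\subsection{Fronts and pistons}
We write $U_n=(r_n,v_n)$. A front is a solution that depends only on $n-ct$ and tends to $U_\pm=(r_\pm,v_\pm)$ as $n\to\pm\infty$. We consider $r_->r_+\ge0$ and $c>0$, subject to the jump conditions
\[
c^2\jump r=\jump f,\qquad \jump v=c\jump r .
\]
Two initial value problems are treated together.
\begin{itemize}
\item[(W)] \emph{The whole chain.} The index set is $I=\Zset$.
\item[(P)] \emph{The piston problem.} The index set is $I=\Nset_0$, and $v_0(t)\equiv v_-$ is prescribed. The first equation in \eqref{sys} holds for $n\ge0$ and the second for $n\ge1$.
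\end{itemize}

\subsection{Renormalization}
We replace $r$, $v$, $t$, $\gamma$ by $r/r_-$, $v/(cr_-)$, $ct$, $\gamma/c$, and the force by $f(r_-\,\cdot)/(c^2r_-)$. This preserves \eqref{sys} and (H). After adding a constant to all velocities we may assume
\begin{equation}\label{norm}
c=1,\quad r_-=1,\quad 0\le r_+<1,\quad f(1)-f(r_+)=1-r_+,\quad v_\pm=f(r_\pm).
\end{equation}

If $r_+>0$, we measure perturbations in $X=\ell^2(I)$. If $r_+=0$, we fix any $\beta>\alpha_0$ and use
\[
\|W\|_X^2=\sum_{n\in I}\max(1,n)^\beta\,|W_n|^2 .
\]
For a profile $\bar U$ on $\Rset$ we write $\bar U_y=(\bar U(n-y))_{n\in I}$.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:W}
Assume {\rm(H)} and \eqref{norm}. There exists $\gamma_0=\gamma_0(f,r_+)$ such that for every $\gamma\ge\gamma_0$ there is a front $\bar U(n-t)$, with strictly decreasing compression, that has the following properties.
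\begin{enumerate}
\item Every solution of {\rm(W)} with $\|U(0)-\bar U_0\|_X<\infty$ exists for all $t\ge0$. There is a position $y(t)=t+O(\sqrt t)$, as $t\to\infty$, such that
\begin{equation}\label{conv}
\sup_{t\ge0}\|U(t)-\bar U_{y(t)}\|_{\ell^2}<\infty,\qquad
\lim_{t\to\infty}\|U(t)-\bar U_{y(t)}\|_{\ell^\infty}=0 .
\end{equation}
\item The quantity $\sup_{t\ge0}\inf_y\|U(t)-\bar U_y\|_{\ell^2}$ tends to zero with $\|U(0)-\bar U_0\|_X$.
\item Every front with $\|U(0)-\bar U_0\|_X<\infty$ is a translate of $\bar U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:P}
Under the same assumptions, and for $\gamma\ge\gamma_0$, every solution of {\rm(P)} with $\|U(0)-U_+\|_X<\infty$ exists for all $t\ge0$. It satisfies \eqref{conv} with a position $y(t)=t+O(\sqrt t)$.
\end{theorem}

For the Hertz law with $r_+=0$, the renormalized force does not depend on $r_-$. Undoing the renormalization gives the following statement.

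\begin{corollary}\label{cor:hertz}
Let $f$ be given by \eqref{hertz} and let $\gamma>0$. Let the chain start from $r_n=0$ for $n\ge0$ and $v_n=0$ for $n\ge1$, driven by $v_0\equiv V$, where
\[
0<V\le\bigl(\gamma/\gamma_0(\alpha)\bigr)^{(\alpha+1)/(\alpha-1)} .
\]
Then the solution converges, uniformly in $n$, to the monotone front with $r_-=V^{2/(\alpha+1)}$ and $c=V^{(\alpha-1)/(\alpha+1)}$. The front is located at $ct+O(\sqrt t)$.
\end{corollary}

\begin{remark*}
\begin{enumerate}
\item The fronts of \cite{HJM} have exponential tails. By part (3) of Theorem \ref{thm:W} they coincide with ours whenever both results apply.
\item We do not treat the oscillatory fronts observed at small damping. We also do not prove that $y(t)-t$ converges. For the Navier--Stokes system and square-integrable data, the corresponding shift can oscillate without bound \cite{WY}.
\end{enumerate}
\end{remark*}

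\section{Preliminaries}

\subsection{Setting}
From now on $\gamma$ is large. Constants $C$ depend only on $f$ and $r_+$. Constants $C_\gamma$ may also depend on $\gamma$, and constants $C_*$ also on the solution or profile at hand.

We use the effective velocity $h_n=v_n-\gamma(r_{n-1}-r_n)$, the lattice version of the variable in \cite{VY}. With $F_n=f(r_n)$, system \eqref{sys} becomes
\begin{equation}\label{eff}
\dot r_n=h_n-h_{n+1}+\gamma(r_{n-1}-2r_n+r_{n+1}),\qquad \dot h_n=F_{n-1}-F_n .
\end{equation}
In case (P) these equations hold for all $n\ge0$ if we put $r_{-1}=r_0$, so that $h_0\equiv f(1)$. The norms of a perturbation in the variables $(r,v)$ and $(r,h)$ are equivalent.

Let $\La(x)=\max(1-|x|,0)$ and $\La_n=\La(\cdot-n)$. For a sequence $(z_n)$, the piecewise linear interpolant is $\tilde z=\sum_{n\in I}z_n\La_n$.

\subsection{Properties of the front}
The function
\[
G(\rho)=\rho-r_++f(r_+)-f(\rho)
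\]
is strictly concave on $[r_+,1]$ and vanishes at both ends. Let $\rho_*$ be its maximum point. The continuum limit of the front equation is $\gamma R'=-G(R)$. We need to know that the lattice front solves a $C^1$-small perturbation of this equation.

\begin{proposition}\label{prop:front}
For large $\gamma$ there is $\psi\in C([r_+,1])\cap C^1((r_+,1))$, vanishing at both ends, with
\[
\omega:=\|\psi'\|_\infty+1/\gamma\to0\qquad\text{as }\gamma\to\infty,
\]
and with the following property. If $g=G+\psi$, the solution of
\begin{equation}\label{ode}
\gamma\bar R'=-g(\bar R),\qquad \bar R(0)=\rho_*,
\end{equation}
satisfies
\begin{equation}\label{tw}
\bar R'=\La*\bigl(\bar R+\psi(\bar R)\bigr)'.
\end{equation}
\end{proposition}

The proof is in Section \ref{sec:front}. For large $\gamma$ we have
\begin{equation}\label{gbounds}
|g'|\le C,\qquad g(\rho)\ge C^{-1}\min(\rho-r_+,1-\rho).
\end{equation}
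Thus $\bar R$ decreases strictly from $1$ to $r_+$, with exponential tails. By \eqref{ode}, the right-hand side of \eqref{tw} equals $\La*(f(\bar R)-\gamma\bar R')'$. It follows that
\[
r_n=\bar R(n-t),\qquad h_n=\bar H(n-t),\qquad \bar H(x):=\int_{x-1}^xf(\bar R),
\]
solves \eqref{eff}. This is the front $\bar U$ of Theorem \ref{thm:W}.

\subsection{Properties of the relative energy}
Put $N=fa$ on $(0,\infty)$ and $N=0$ elsewhere. For $r\in\Rset$ and $0<R\le1$ define
\[
\eta=\frac{\Phi(r)-\Phi(R)}{f(R)}-(r-R),\qquad
w=\frac{f(r)}{f(R)},\qquad
\mu=1+\frac{\Phi(r)-\Phi(R)}{N(R)} .
\]

\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item We have $\partial_r\eta=w-1$ and $\partial_R\eta=1-\mu$, and $\eta$ is jointly convex in $(r,R)$.
\item We have $\mu\ge w\ge0$ and $\mu\ge C^{-1}$.
\item We have $\eta\ge\frac12\min(|r-R|,|r-R|^2)$ and
\[
|r|+\Phi(r)/f(R)+R\mu\le C(\eta+R).
\]
\end{enumerate}
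\end{lemma}

\begin{proof}
On $(0,\infty)$ we have $\mathrm df/\mathrm d\Phi=1/a$ and $\mathrm dN/\mathrm d\Phi=1+a'$. So $f$ and $N$ are concave functions of $\Phi$. The first derivatives of $\eta$ are as stated, and for $r\ne0$
\begin{gather*}
\eta_{rr}=\frac{f'(r)}{f(R)},\qquad \eta_{rR}=-\frac{f(r)}{N(R)},\\
\eta_{RR}=\frac{f(R)}{N(R)^2}\Bigl[N(R)+(1+a'(R))(\Phi(r)-\Phi(R))\Bigr]\ge\frac{f(R)N(r)}{N(R)^2}.
\end{gather*}
Since $f'N=f^2$, the Hessian is positive semidefinite. As $\eta$ is $C^1$ across $r=0$, part (1) follows.

The inequality $\mu\ge w$ is the tangent line inequality for $f$ as a function of $\Phi$. By concavity $\Phi/N$ is nondecreasing, so $\mu\ge1-\Phi(1)/N(1)$. This number is positive because $N(1)-\Phi(1)=\int_0^1a'f>0$.

For part (3), convexity of $f$ and $f(0)=0$ give
\[
\eta=\int_R^r\Bigl(\frac{f(\rho)}{f(R)}-1\Bigr)\dd\rho\ge\int_0^{|r-R|}\min(\rho/R,1)\dd\rho .
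\]
This proves the first bound, and also $|r|\le\eta+2R$. Finally $\Phi(r)/f(R)\le\eta+|r|$, and $N(R)\ge C^{-1}Rf(R)$ by \eqref{fbounds}.
\end{proof}

We extend $\eta$ lower semicontinuously by $\eta(r,0)=-r$ for $r\le0$ and $\eta(r,0)=\infty$ for $r>0$. For $r\le0$ the function $\eta(r,\cdot)$ is then $C^1$ on $[0,1]$, and we define $\mu(r,0)$ by continuity.

\section{A Lyapunov functional using minimization over profiles}

\subsection{Definition and existence of minimizers}
Let $\cA$ be the set of nonincreasing, locally absolutely continuous functions $R$ on $\Rset$ with $R(-\infty)=1$ and $R(+\infty)=r_+$. In case (P) we also require $R=1$ on $(-\infty,0]$. For $R\in\cA$ we write
\[
s=-R',\qquad R_n=R(n),\qquad \Pi_n=f(R_n),\qquad H_n=\int_{n-1}^nf(R)\dd x .
\]

\begin{definition}
Let $L(p,q)=p\log(p/q)-p+q$, with $L(0,q)=q$ and $L(p,0)=\infty$ for $p>0$. We set
\begin{gather*}
\cE_n(U,R)=\eta(r_n,R_n)+\frac{(h_n-H_n)^2}{2H_n},\qquad \cE=\sum_{n\in I}\cE_n,\\
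\cC(R)=\int_\Rset L\bigl(\gamma s,g(R)\bigr)\dd x,\qquad
\cJ(U)=\inf_{R\in\cA}\bigl[\cE(U,R)+\cC(R)\bigr].
\end{gather*}
If $H_n=0$, the quotient is $0$ for $h_n=0$ and $\infty$ otherwise.
\end{definition}

The penalty $\cC$ vanishes on all translates of $\bar R$. From $L(p,q)\ge(\sqrt p-\sqrt q)^2\ge q/2-p$ we get
\begin{equation}\label{intg}
\int_\Rset g(R)\dd x\le2\,\cC(R)+2\gamma .
\end{equation}
By Lemma \ref{lem:eta}, a state with $\cJ(U)<\infty$ tends to $U_\pm$ at the ends of $I$ and satisfies $\|U\|_{\ell^\infty}\le C_\gamma(1+\cJ(U))$.

\begin{lemma}\label{lem:min}
\begin{enumerate}
\item The initial states in Theorems \ref{thm:W} and \ref{thm:P} have $\cJ<\infty$. In case {\rm(W)}, $\cJ(U)\to0$ as $\|U-\bar U_0\|_X\to0$.
\item On the set $\{\cJ<\infty\}$ the infimum is attained, and $\cJ$ is lower semicontinuous for the $\ell^\infty$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
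(1) Take $R=1$ for $x\le0$ and $R=r_++(1-r_+)(1+x)^{-b}$ for $x\ge0$, with $b>1$. Then $\cC(R)<\infty$ by \eqref{gbounds}. On any set of sites where $R_n$ is bounded below, $\cE_n\le C_*(|r_n-R_n|^2+|h_n-H_n|^2)$. If $r_+=0$, choose $b<\beta/\alpha_0$. Then $1/\Pi_n\le C_*n^\beta$ for $n\ge1$, and
\begin{equation}\label{tail}
\cE_n\le C_*\bigl(n^\beta(r_n^2+h_n^2)+|r_n|+R_{n-1}\bigr).
\end{equation}
These bounds are summable, since $\beta>1$.

If $r_+>0$, the second claim follows by taking $R=\bar R$. If $r_+=0$, let $R^K=\bar R$ for $x\le K$ and $R^K=\bar R(K)(K/x)^b$ for $x\ge K$. For large $K$ we have $-\gamma(R^K)'\le g(R^K)$, and hence $R^K\ge\bar R$. Therefore
\[
\cE(\bar U_0,R^K)+\cC(R^K)\le C\int_{K-2}^\infty R^K\dd x\to0\qquad\text{as }K\to\infty .
\]
For fixed $K$, the bound \eqref{tail} shows that $\cE(\cdot,R^K)$ is continuous on $\bar U_0+X$. The claim follows.

(2) Let $U^k\to U$ in $\ell^\infty$ with $\cJ(U)<\infty$, and let $\cE(U^k,R^k)+\cC(R^k)$ be bounded. Choose $y_k$ with $R^k(y_k)=\rho_*$. The $y_k$ are bounded. Otherwise $|r^k_n-R^k_n|$ would be bounded below on arbitrarily many sites, contrary to Lemma \ref{lem:eta}(3).

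Since $g$ is bounded, the bound on $\cC$ makes the functions $(R^k)'$ locally equi-integrable. Along a subsequence, $R^k\to R$ locally uniformly and $(R^k)'\rightharpoonup R'$ in $L^1_{\rm loc}$. The function $L$ is convex and lower semicontinuous. Together with Fatou's lemma for $\cE$, this gives
\[
\cE(U,R)+\cC(R)\le\liminf\bigl[\cE(U^k,R^k)+\cC(R^k)\bigr].
\]
The limit $R$ takes the value $\rho_*$ and satisfies \eqref{intg}, so it has the correct limits at $\pm\infty$. Both assertions follow.
\end{proof}

\subsection{The Euler--Lagrange equation}
Let $R$ be a minimizer for a state $U$. We write $w_n=w(r_n,R_n)$, $\mu_n=\mu(r_n,R_n)$ and $u_n=h_n/H_n$, with $u_n=0$ if $H_n=0$. Let $u$ be the step function equal to $u_n$ on the cell $(n-1,n)$. Finally we set
\[
\mathrm dm=s\dd x,\qquad e=\gamma s-g(R).
\]
The function $e$ measures how far $R$ is from solving \eqref{ode}.

\begin{lemma}\label{lem:EL}
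The slope $s$ is absolutely continuous on each cell, up to its endpoints. The derivative $\mathrm de$ is a finite measure, $e(\pm\infty)=0$, and
\begin{equation}\label{EL}
\mathrm de=\tfrac12(u^2-1)f'(R)\dd m+\sum_{n\in I}j_n\delta_n .
\end{equation}
Here $j_n=(\mu_n-1)\ell_n$ for some $\ell_n$ between $s(n-)$ and $s(n+)$. The only exception is the site $n=0$ in case {\rm(P)}, where $j_0=\gamma s(0+)\ge0$ and we set $\ell_0=0$. Moreover,
\begin{equation}\label{slopes}
\ell_n\le4(R_n-R_{n+1}),\qquad \gamma s\le C(R-r_+).
\end{equation}
In particular $R>r_+$ everywhere, and $R-r_+$ decays at most exponentially.
\end{lemma}

\begin{proof}
Let $\zeta\in C^1_c(\Rset)$, supported in $(0,\infty)$ in case (P). For small $|\tau|$ put $R^\tau=R\circ(\mathrm{id}+\tau\zeta)^{-1}\in\cA$. A change of variables gives
\[
\cC(R^\tau)-\cC(R)=\int\bigl[\tau\zeta'g(R)-\gamma s\log(1+\tau\zeta')\bigr]\dd x=-\tau\int\zeta'e\dd x+O(\tau^2).
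\]
If $\zeta$ is supported in an open cell, the only other quantity that changes is $H_n$. Its derivative in $\tau$ is $\int\zeta f'(R)\dd m$, and $\partial\cE_n/\partial H_n=\frac12(1-u_n^2)$. This proves \eqref{EL} on each cell, and with it the regularity of $s$.

Now let $\zeta$ be supported in $(n-1,n+1)$ with $\zeta(n)=1$. The derivative of $R^\tau(n)$ at $\tau=0$ is $s(n-)$ from the right and $s(n+)$ from the left. Since $\partial_R\eta=1-\mu$, minimality yields
\[
(\mu_n-1)s(n-)\le e(n+)-e(n-)\le(\mu_n-1)s(n+).
\]
This gives the atoms. In case (P), $e=0$ on $(-\infty,0)$ and $g(R_0)=0$, which gives $j_0$.

We have $\gamma(s(n+)-s(n-))=j_n\ge-\ell_n$, so $s(n+)\ge\ell_n/2$. On each cell,
\[
\gamma s'=\bigl[\tfrac12(u^2-1)f'(R)-g'(R)\bigr]s\ge-Cs .
\]
Hence $s\ge\ell_n/4$ on $(n,n+1)$, which is the first bound in \eqref{slopes}.

The negative part of $\mathrm de$ is at most $C(\mathrm dm+\sum\ell_n\delta_n)$. Its mass on $(x,\infty)$ is therefore at most $C(R(x)-r_+)$. So $e$ has limits at $\pm\infty$ in the extended reals. They vanish because $e\in L^1$ by \eqref{intg}. It follows that $\mathrm de$ is finite and that $e\le C(R-r_+)$. This implies the second bound in \eqref{slopes}.
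\end{proof}

\subsection{The time derivative}
We now freeze the minimizer and let the state evolve. With $\nabla z_n=z_{n+1}-z_n$, put
\[
\cV_n=\gamma(\nabla w_n\nabla r_n-\nabla\mu_n\nabla R_n),\qquad \cV=\sum_{n\in I}\cV_n .
\]
By Lemma \ref{lem:eta}(1), the gradient of $\eta$ is a monotone map. Hence $\cV_n\ge0$. We write $D^+$ for the upper right Dini derivative.

\begin{lemma}\label{lem:frozen}
Let $U$ be a solution on $[t_0,t_1]$ with $\cJ(U(t_0))<\infty$, and let $R$ be a minimizer for $U(t_0)$. Then $\cE(U(t),R)$ is finite on $[t_0,t_1]$. At $t=t_0$ we have $D^+\cE(U(t),R)\le\cT-\cV$, where
\begin{equation}\label{T}
\cT=\int(\tilde wu-1)f'(R)\dd m+\gamma\int\tilde\mu'\dd m ,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

This is a summation by parts. We give the details, including the treatment of the tails, in Section \ref{sec:frozen}.

To evaluate $\cT$ we introduce the local quantities
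\begin{align*}
m_n&=\int\La_n\dd m,& \kappa_n&=\int\La_n\,(1+\psi'(R))\dd m,\\
\nu_n&=\int\La_n\,|\mathrm de|,& K_n&=\int\La_n\,(u-1)^2f'(R)\dd m,
\end{align*}
and the dissipation
\[
\cD=\sum_{n\in I}D_n,\qquad D_n=\ell_n(\mu_n-1)^2+\mu_nK_n .
\]
At the piston we use instead $D_0=\mu_0(j_0+K_0)$.

\begin{lemma}\label{lem:T}
We have $\cD<\infty$ and
\[
\cT\le-\tfrac14\cD+\sum_{n\in I}(\mu_n-1)(\kappa_n-\ell_n).
\]
\end{lemma}

\begin{proof}
The sequence $\mu_n$ is bounded, except possibly for $r_+=0$ and $n\to+\infty$. In that case $\sum_{n\ge0}R_n\mu_n<\infty$ by Lemma \ref{lem:eta}(3) and \eqref{intg}. By \eqref{slopes} we obtain in all cases that $\sum\mu_n(m_n+\ell_n)<\infty$, and that $\tilde\mu e$ and $\tilde\mu g(R)$ vanish at $\pm\infty$. In particular $\tilde\mu$ is integrable against the negative part of $\mathrm de$.

We substitute $\gamma s=e+g(R)$ and integrate by parts. Since $\int g'(R)\dd m=0$,
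\[
\gamma\int\tilde\mu'\dd m=-\int\tilde\mu\dd e+\int(\tilde\mu-1)g'(R)\dd m .
\]
The left-hand side is finite. Hence $\tilde\mu$ is integrable against $|\mathrm de|$, and so $\cD<\infty$. Inserting \eqref{EL} and $g'=1-f'+\psi'$ gives
\[
\cT=\int\bigl[\tilde wu-\tfrac12\tilde\mu(u^2+1)\bigr]f'(R)\dd m+\sum_{n\in I}\bigl[(\mu_n-1)\kappa_n-\mu_nj_n\bigr].
\]
Because $\tilde\mu\ge\tilde w\ge0$, the first bracket satisfies
\[
\tilde wu-\tfrac12\tilde\mu(u^2+1)=-\tfrac12\tilde w(u-1)^2-\tfrac12(\tilde\mu-\tilde w)(u^2+1)\le-\tfrac14\tilde\mu(u-1)^2 .
\]
The second bracket equals $(\mu_n-1)(\kappa_n-\ell_n)-\ell_n(\mu_n-1)^2$. At the piston it equals $(\mu_0-1)(\kappa_0-\ell_0)-\mu_0j_0$.
\end{proof}

\subsection{The lattice defect}
The difference $\kappa_n-\ell_n$ compares an averaged slope with a pointwise slope. By \eqref{tw} it vanishes when $R$ is a translate of $\bar R$. For large data, however, the minimizer need not be close to $\bar R$, and its slope may vary strongly within one cell. The following estimate requires no smallness of the state.

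\begin{proposition}\label{prop:defect}
For every state with $\cJ(U)<\infty$ and every minimizer,
\[
\sum_{n\in I}|\mu_n-1|\,|\kappa_n-\ell_n|\le C\omega\,\cD,\qquad
\|e\|_\infty\le C(\sqrt\cD+\cD).
\]
\end{proposition}

\begin{proof}
Put $e_n=\gamma\ell_n-g(R_n)$, which lies between $e(n-)$ and $e(n+)$. We have $\gamma\dd s=\mathrm de-g'(R)\dd m$. Fubini's theorem therefore gives
\begin{equation}\label{osc}
\int_{n-1}^{n+1}|e-e_n|\dd x\le\nu_n,\qquad
\gamma\int_{n-1}^{n+1}|s-\ell_n|\dd x\le\nu_n+Cm_n .
\end{equation}

\emph{Step 1: a first bound for the defect.}
By \eqref{osc}, $|m_n-\ell_n|\le(\nu_n+Cm_n)/\gamma$. For large $\gamma$ this implies $m_n\le2\ell_n+2\nu_n/\gamma$. Since $|\kappa_n-m_n|\le\omega m_n$, we get
\begin{equation}\label{rough}
|\kappa_n-\ell_n|\le C\nu_n/\gamma+C\omega\,\ell_n .
\end{equation}

\emph{Step 2: the size of $\nu_n$.}
From \eqref{EL} and $|u^2-1|\le(u-1)^2+2|u-1|$ we obtain
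\[
\nu_n\le|j_n|+\tfrac12K_n+C\sqrt{m_nK_n}.
\]
We insert the bound for $m_n$ and absorb the resulting term $C\sqrt{\nu_nK_n/\gamma}$. This gives $\nu_n\le C(|j_n|+K_n+\sqrt{\ell_nK_n})$. By Lemma \ref{lem:eta}(2), both $1$ and $|\mu_n-1|$ are at most $C\mu_n$. Hence
\begin{equation}\label{nu}
\nu_n\le C\bigl(\sqrt{\ell_nD_n}+D_n\bigr),\qquad |\mu_n-1|\,\nu_n\le CD_n .
\end{equation}
As $\sum\ell_n\le4$ by \eqref{slopes}, we find $\|e\|_\infty\le\sum\nu_n\le C(\sqrt\cD+\cD)$. This is the second assertion.

\emph{Step 3: comparison with the exact front.}
Let $Q$ solve $\gamma Q'=-g(Q)$ with $Q(n)=R_n$. It is a translate of $\bar R$ or a constant, so it satisfies \eqref{tw}. The difference $W=Q-R$ solves
\[
\gamma W'=e+g(R)-g(Q),\qquad W(n)=0 .
\]
By \eqref{osc}, $|W|\le C(|e_n|+\nu_n)/\gamma$ on $(n-1,n+1)$.

An integration by parts gives $\kappa_n=-\int\La_nR'+\int\La_n'\psi(R)$. By \eqref{tw}, the same expression with $Q$ in place of $R$ equals $-Q'(n)=\ell_n-e_n/\gamma$. Subtracting, we find
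\[
\kappa_n-\ell_n=\frac1\gamma\int\La_n(e-e_n)+\frac1\gamma\int\La_n\bigl(g(R)-g(Q)\bigr)+\int\La_n'\bigl(\psi(R)-\psi(Q)\bigr).
\]
Thus $|\kappa_n-\ell_n|\le C\nu_n/\gamma+C\omega|e_n|/\gamma$. Together with \eqref{rough}, this yields
\begin{equation}\label{defect}
|\kappa_n-\ell_n|\le C\nu_n/\gamma+C\omega\,\ell_n\theta_n,\qquad
\theta_n:=\min\Bigl(1,\frac{|e_n|}{\gamma\ell_n}\Bigr),
\end{equation}
where we put $\theta_n=0$ if $\ell_n=0$.

\emph{Step 4: a Hardy inequality.}
We claim that
\begin{equation}\label{hardy}
\sum_{n\in I}\ell_n\theta_n^2\le C\cD .
\end{equation}
Sites with $\ell_n=0$ do not contribute. At all other sites,
\[
\theta_n\le\frac{2|e_n|}{\max(g(R_n),\gamma\ell_n)} .
\]
This is clear if $\gamma\ell_n\ge g(R_n)/2$, and otherwise $|e_n|\ge g(R_n)/2$.

Consider the sites with $R_n\ge\rho_*$, and let $L_n=\sum_{i\le n}\ell_i$. By \eqref{gbounds} and \eqref{slopes}, the denominator above is at least $C^{-1}L_n$. Since $e(-\infty)=0$, we have $|e_n|\le\sum_{i\le n}\nu_i$. Then \eqref{nu} gives
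\[
\theta_n\le\frac C{L_n}\sum_{i\le n}\sqrt{\ell_iD_i}+C\min\Bigl(1,\frac\cD{L_n}\Bigr).
\]
The weighted Hardy inequality \cite{HLP} states that
\[
\sum_n\ell_n\Bigl(\frac1{L_n}\sum_{i\le n}\ell_ib_i\Bigr)^2\le4\sum_n\ell_nb_n^2
\]
for positive $\ell_n$ and nonnegative $b_n$. It extends to two-sided sequences by truncation and Fatou's lemma. We apply it with $b_i=\sqrt{D_i/\ell_i}$ on the sites with $\ell_i>0$. For the remaining term, monotonicity gives
\[
\sum_n\ell_n\min(1,\cD/L_n)^2\le\int_0^\infty\min(1,\cD/x)^2\dd x=2\cD .
\]
The sites with $R_n\le\rho_*$ are treated in the same way, with sums over $i\ge n$ and $e(+\infty)=0$. This proves \eqref{hardy}.

Finally we multiply \eqref{defect} by $|\mu_n-1|$ and sum over $n$. The first assertion follows from \eqref{nu}, \eqref{hardy} and the Cauchy--Schwarz inequality.
\end{proof}

We now fix $\gamma_0$ so large that all the preceding estimates hold, and so that $C\omega\le\frac18$ in Proposition \ref{prop:defect}, for every $\gamma\ge\gamma_0$. This choice depends only on $f$ and $r_+$.

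\begin{corollary}\label{cor:lyap}
If $\cJ(U(0))<\infty$, the solution exists for all $t\ge0$ and $\cJ(U(t))$ is nonincreasing. If $\frac18\cD+\cV\ge\sigma$ for some minimizer at each $t\in[t_0,t_1]$, then
\[
\cJ(U(t_1))\le\cJ(U(t_0))-\sigma(t_1-t_0).
\]
\end{corollary}

\begin{proof}
On the interval of existence, $\cJ(U(t))$ is finite by Lemma \ref{lem:frozen} and lower semicontinuous by Lemma \ref{lem:min}. A minimizer at one time is a competitor at later times. Hence
\[
D^+\cJ\le\cT-\cV\le-\tfrac18\cD-\cV\qquad\text{at every time.}
\]
If a lower semicontinuous function satisfies $D^+\phi\le-\sigma$ everywhere, then $\phi(t)+\sigma t$ is nonincreasing. This proves both monotonicity statements. The resulting $\ell^\infty$ bound gives global existence.
\end{proof}

\section{Convergence to the front}

\subsection{Distance to the family of fronts}

\begin{lemma}\label{lem:dist}
Let $R$ be a minimizer for $U$, and let $R(y)=\rho_*$. Then
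\[
\|R-\bar R(\cdot-y)\|_\infty\le C_\gamma\|e\|_\infty,\qquad
\|U-\bar U_y\|_{\ell^2}^2\le C_\gamma\bigl(\cJ(U)+\cJ(U)^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $Q=\bar R(\cdot-y)$ and $W=R-Q$. Then $W(y)=0$ and $\gamma W'=-qW-e$, where $q$ is the bounded secant slope of $g$ between $Q$ and $R$.

For $x\ge y+C_\gamma$ we have $R\le\rho_*$ and $Q\le(r_++\rho_*)/2$. Strict concavity of $G$ and smallness of $\omega$ then give $q\ge C^{-1}$. Similarly $q\le-C^{-1}$ for $x\le y-C_\gamma$. By Duhamel's formula, $|W|$ is bounded by the convolution of $|e|$ with an exponentially decaying kernel. Hence $\|W\|_\infty\le C_\gamma\|e\|_\infty$ and $\|W\|_{H^1}\le C_\gamma\|e\|_{L^2}$.

By \eqref{slopes}, $\gamma s\le C$, so
\[
e^2\le C\bigl(\sqrt{\gamma s}-\sqrt{g(R)}\bigr)^2\le CL(\gamma s,g(R)).
\]
Thus the squared $\ell^2$ distance between $(R_n,H_n)$ and $(\bar R,\bar H)(n-y)$ is at most $C_\gamma\,\cC(R)$. By Lemma \ref{lem:eta}(3), the squared $\ell^2$ distance between $(r_n,h_n)$ and $(R_n,H_n)$ is at most $C(\cE+\cE^2)$.
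\end{proof}

\subsection{Proof of the main results}
Global existence and part (2) of Theorem \ref{thm:W} follow from Lemma \ref{lem:min}, Corollary \ref{cor:lyap} and Lemma \ref{lem:dist}. At each time we choose a minimizer $R$ and a point $y(t)$ with $R(y(t))=\rho_*$. Then
\begin{equation}\label{l2}
\|U(t)-\bar U_{y(t)}\|_{\ell^2}\le C_*\qquad\text{for all }t\ge0 .
\end{equation}
In case (P) we have $y(t)>0$. The rest of the proof covers both problems.

\emph{Step 1: the position of the front.}
By \eqref{l2} and the equations, $\|\dot U\|_{\ell^2}\le C_*$. So the $\ell^2$ distance between $\bar U_{y(t)}$ and $\bar U_{y(t')}$ is bounded for $|t-t'|\le1$. This implies
\begin{equation}\label{ylip}
|y(t)-y(t')|\le C_*(1+|t-t'|).
\end{equation}

Fix $t\ge1$, and take $K=C_*t$ such that $|y|\le K/2$ on $[0,t]$. Let $\chi_n=\chi(n/K)$, where $\chi$ is a fixed Lipschitz function that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Summation by parts and \eqref{l2} give
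\[
\frac{\mathrm d}{\mathrm dt}\sum_{n\in I}\chi_nr_n=v_--v_++O(K^{-1/2})\qquad\text{on }[0,t].
\]
In case (P) the term $v_-$ comes from the piston. On the other hand, \eqref{l2} also gives
\[
\sum_{n\in I}\chi_n\bigl(r_n(t)-r_n(0)\bigr)=(1-r_+)\bigl(y(t)-y(0)\bigr)+O(K^{1/2}).
\]
Since $v_--v_+=1-r_+$, we obtain $y(t)=t+O(\sqrt t)$.

\emph{Step 2: convergence of the forces.}
We show that
\[
d(t):=\inf_z\,\sup_{n\in I}\bigl|F_n(t)-f(\bar R(n-z))\bigr|\to0\qquad\text{as }t\to\infty .
\]
The function $d$ is Lipschitz continuous, and $\cJ\ge0$. By Corollary \ref{cor:lyap} it therefore suffices to prove that $d(t_k)\to0$ whenever $t_k\to\infty$ and $\cD+\cV\to0$ at the times $t_k$.

Along such a sequence, $\|e\|_\infty\to0$ by Proposition \ref{prop:defect}. By Lemma \ref{lem:dist}, $\|R-\bar R(\cdot-y(t_k))\|_\infty\to0$. So we must rule out that $|F_{n_k}-\Pi_{n_k}|\ge\eps>0$ at some sites $n_k$. After passing to a subsequence there are three cases.
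\begin{itemize}
\item The sequence $n_k-y(t_k)$ is bounded. Then $\gamma\ell_{n_k}=g(R_{n_k})+e_{n_k}$ is bounded below, so $\cD\to0$ forces $\mu_{n_k}\to1$. This gives $r_{n_k}-R_{n_k}\to0$, a contradiction.
\item We have $|n_k-y(t_k)|\to\infty$ and $R_{n_k}\to0$. Then Lemma \ref{lem:eta}(3) gives $\Phi(r_{n_k})\le C_*\Pi_{n_k}\to0$. Hence $F_{n_k}\to0$, again a contradiction.
\item We have $|n_k-y(t_k)|\to\infty$, and $R_{n_k+i}$ tends to the same positive end value for each $i\ge0$. Then $\cV\to0$ gives $\nabla F_{n_k+i}\nabla r_{n_k+i}\to0$, and so $\nabla F_{n_k+i}\to0$. Thus $|F_n-\Pi_n|\ge\eps/2$ on arbitrarily many sites. This contradicts the bound on $\cE$.
\end{itemize}

For large $t$ choose $z(t)$ that attains $d(t)$ up to an error $1/t$. By \eqref{l2}, $z(t)-y(t)$ is bounded. We replace $y$ by $z$ for large $t$. This preserves \eqref{l2}, \eqref{ylip} and the result of Step 1.

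\emph{Step 3: convergence of the state.}
Take arbitrary $t_k\to\infty$ and $n_k\in I$. Along a subsequence, the translates $(r,h)_{n_k+n}(t_k+t)$ converge, for each $n$ and locally uniformly in $t$, to a bounded solution $(r^*,h^*)$ defined for all $t\in\Rset$. It lives on $\Zset$, or on a half-line if $n_k$ is bounded in case (P). We may also assume that $y(t_k)-n_k$ converges in $[-\infty,\infty]$. It suffices to identify the limit solution as the corresponding front or end state.

Suppose first that the limit of $y(t_k)-n_k$ is finite. Then the index set is $\Zset$. By \eqref{ylip} and Step 2, $r^*_n(t)=\bar R(n-z^*(t))$ for some function $z^*$. It is of class $C^1$ because $\bar R'<0$. By \eqref{l2}, the sequence $W_n=h^*_n-\bar H(n-z^*)$ lies in $\ell^2$. The first equation in \eqref{eff} gives
\[
W_n-W_{n+1}=(\dot z^*-1)\,|\bar R'(n-z^*)| .
\]
Summing over $n$ yields $\dot z^*=1$, and then $W=0$.

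Now suppose that the limit is infinite, and let $r_\pm$ be the corresponding end value. Then $f(r_n^*)\equiv f(r_\pm)$. By \eqref{l2}, the difference $(r^*,h^*)-(r_\pm,f(r_\pm))$ is bounded in $\ell^2$, uniformly in $t$. If $r_\pm>0$, then $r^*\equiv r_\pm$. By \eqref{eff}, $h^*$ is then constant in $n$, so $h^*\equiv f(r_\pm)$.

There remains the region ahead of the front when $r_+=0$. By \eqref{intg}, the minimizers satisfy $R(y(t)+x)\le C_*/x$ for $x>0$. Since $(h_n-H_n)^2\le C_*H_n$, we get $h^*\equiv0$. So $r^*$ solves the discrete heat equation on $\Zset$ for all $t\in\Rset$, and is bounded in $\ell^2$. The norm of the heat semigroup from $\ell^2$ to $\ell^\infty$ tends to zero for large times. Hence $r^*\equiv0$.

This proves \eqref{conv}, and with it Theorem \ref{thm:P} and part (1) of Theorem \ref{thm:W}.

For part (3), note that a front satisfies $U_{n+k}(k)=U_n(0)$ for all $k\in\Nset$. By \eqref{conv}, $\inf_y\|U(0)-\bar U_y\|_{\ell^\infty}=0$. The infimum is attained because $U_-\ne U_+$. \qed

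\section{Proofs of the postponed estimates}

\subsection{Proof of Proposition \ref{prop:front}}\label{sec:front}
Existence for large $\gamma$ is the result of \cite{HJM}. We give a separate argument because we need the bound on $\psi'$ up to both end states.

We rescale $x$ by $\eps=1/\gamma$. The kernel $\La$ becomes a kernel $\La^\eps$ with Fourier transform
\[
\lambda(k)=\frac{\sin^2(\eps k/2)}{(\eps k/2)^2}.
\]
Let $\mathcal Y$ be the set of functions $\psi$ on $[r_+,1]$ that vanish at both ends and have Lipschitz constant at most $\omega_0$. It is convex and compact in $C([r_+,1])$. We fix $\omega_0>0$ so small that \eqref{gbounds} holds uniformly on $\mathcal Y$, say with $|g'|\le C_1$. Put $M=C_1+1$.

\emph{A small kernel.}
Let $B(k)=1+(ik+M)\lambda(k)$. We claim that $|B|\ge\frac12$ on the strip $|\operatorname{Im}k|\le M$ for small $\eps$. On bounded sets, $B$ converges uniformly to $1+M+ik$, whose real part is at least $1$.

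Now let $|k|\ge K$ with $K$ large, and suppose that $|B(k)|<\frac12$. Then $|(ik+M)\lambda|>\frac12$, so $|\sin(\eps k/2)|\ge C^{-1}\eps\sqrt K$. On the other hand $|\operatorname{Im}\sin(\eps k/2)|\le\eps M$. Hence $\arg\lambda=O(K^{-1/2})$, while $\arg(ik+M)=\pm\pi/2+O(K^{-1})$. The argument of $(ik+M)\lambda$ is thus close to $\pm\pi/2$, which contradicts $|B|<\frac12$. This proves the claim.

The function
\[
\widehat b(k)=\frac{1-\lambda(k)}{ikB(k)}
\]
is therefore holomorphic in the strip and bounded by $C/(1+|k|)$. It tends to zero pointwise as $\eps\to0$. It is the Fourier transform of a real function $b$. Plancherel's theorem on the lines $\operatorname{Im}k=\pm M$ and dominated convergence give $\|b\exp(M|x|)\|_{L^2}\to0$. Consequently
\begin{equation}\label{small}
\int|b(x)|\exp(C_1|x|)\dd x\to0\qquad\text{as }\eps\to0 .
\end{equation}

\emph{The fixed point.}
Given $\psi\in\mathcal Y$, solve $R'=-(G+\psi)(R)$ with $R(0)=\rho_*$. The slope $S=-R'$ is positive and satisfies $|S'|\le C_1S$ and $S\le CR$. By \eqref{fbounds}, the function $Y=f(R)+MR$ satisfies $|Y'|+|Y''|\le CS$.

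Put $\Psi=b*Y'\in C^1(\Rset)$. Since $S(x-x')\le\exp(C_1|x'|)S(x)$, estimate \eqref{small} gives
\[
|\Psi|+|\Psi'|\le o(1)\,S,
\]
uniformly for $\psi\in\mathcal Y$. Define $\psi^\sharp$ by $\Psi=\psi^\sharp(R)$. It is $C^1$ in the interior, vanishes at both ends, and has $\|(\psi^\sharp)'\|_\infty=o(1)$.

For small $\eps$, the map $\psi\mapsto\psi^\sharp$ therefore sends $\mathcal Y$ into itself. It is continuous, by continuous dependence for the differential equation and dominated convergence. Schauder's theorem provides a fixed point.

At the fixed point, $R'+(M+1)R-Y+\Psi$ is constant. We differentiate and take Fourier transforms:
\[
(ik+M+1)\widehat{R'}=\Bigl(1-\frac{1-\lambda}B\Bigr)\widehat{Y'}=(ik+M+1)\,\frac\lambda B\,\widehat{Y'} .
\]
Thus $B\widehat{R'}=\lambda\widehat{Y'}$, which means $R'=\La^\eps*(f(R)-R')'$. The function $f(R)-R'$ differs from $R+\psi(R)$ by a constant. Undoing the scaling gives \eqref{tw}. \qed

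\subsection{Proof of Lemma \ref{lem:frozen}}\label{sec:frozen}
The profile $R$ is fixed, while $w_n$, $\mu_n$ and $u_n$ now depend on $t$. By \eqref{eff},
\begin{equation}\label{site}
\dot\cE_n=(w_n-1)\bigl(h_n-h_{n+1}+\gamma(r_{n-1}-2r_n+r_{n+1})\bigr)+(u_n-1)(F_{n-1}-F_n).
\end{equation}

\emph{Summability.}
Let $b_n=R_{n-1}-R_{n+1}$. If $r_+=0$, add $R_n$ to $b_n$ for $n\ge0$. This sequence is summable by \eqref{intg}. Put $E_n=\cE_n+b_n$, with $E_{-1}=0$ in case (P). The solution is bounded on $[t_0,t_1]$, and we claim that
\begin{equation}\label{gron}
\dot E_n\le C_*(E_{n-1}+E_n+E_{n+1}).
\end{equation}

If $r_+>0$ or $n<0$, then $R_n$ is bounded below and $\cE_n$ is comparable to $|r_n-R_n|^2+|h_n-H_n|^2$. In this case \eqref{gron} follows directly from \eqref{site}.

Let $r_+=0$ and $n\ge0$. By \eqref{slopes} and \eqref{fbounds}, the values of $R$ at neighboring sites are comparable, and so are those of $\Pi$ and $H$. By Lemma \ref{lem:eta}(3) and \eqref{fbounds},
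\begin{equation}\label{vac}
|r_n|+R_n\mu_n+\frac{h_n^2+F_n^2+r_nF_n}{\Pi_n}\le C_*E_n .
\end{equation}
Young's inequality now controls every term in \eqref{site} except the product of $w_n$ with the second difference. For that product we need only an upper bound. It follows from
\begin{equation}\label{oneside}
w_n(r_{n\pm1}-r_n)\le\frac{r_nF_n+r_{n\pm1}F_{n\pm1}}{\Pi_n}.
\end{equation}
This proves \eqref{gron}.

By Lemma \ref{lem:EL}, $E_n(t)$ grows at most exponentially in $|n|$, uniformly on $[t_0,t_1]$. We may therefore iterate the integrated form of \eqref{gron}, and the remainder tends to zero. This gives $E(t)\le\exp(C_*(t-t_0)A)E(t_0)$, where $(AE)_n=E_{n-1}+E_n+E_{n+1}$. Hence
\begin{equation}\label{dom}
\sum_{n\in I}\ \sup_{t_0\le t\le t_1}E_n(t)<\infty .
\end{equation}

\emph{Summation by parts.}
On each cell we have the identities
\begin{gather*}
\int_{n-1}^n\tilde wu\,f'(R)\dd m=u_n(F_{n-1}-F_n)+h_n(w_n-w_{n-1}),\\
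\gamma\int_{n-1}^n\tilde\mu'\dd m-\cV_{n-1}=-\gamma\nabla w_{n-1}\nabla r_{n-1}.
\end{gather*}
Define the flux $\mathcal F_n=(w_n-1)v_{n+1}-F_n$. Since $v_{n+1}=h_{n+1}-\gamma\nabla r_n$, equation \eqref{site} becomes
\begin{equation}\label{local}
\dot\cE_n=\int_{n-1}^n\bigl(\tilde wu\,f'(R)+\gamma\tilde\mu'\bigr)\dd m-\cV_{n-1}+\mathcal F_{n-1}-\mathcal F_n .
\end{equation}

In case (W), $\mathcal F_n\to-f(1)$ as $n\to-\infty$. In case (P), identity \eqref{local} holds at $n=0$ with a vanishing integral, $\cV_{-1}=0$ and
\[
\mathcal F_{-1}=(w_0-1)f(1)-F_0=-f(1).
\]
In both cases $\liminf_{n\to+\infty}\mathcal F_n\ge-f(r_+)$. For $r_+=0$ this follows from \eqref{vac} and \eqref{oneside}. By \eqref{dom}, these limits are uniform in $t$. Note also that $f(1)-f(r_+)=\int f'(R)\dd m$.

The absolute values of the two integrands in \eqref{local} have cell integrals at most $C_*(E_{n-1}+E_n)$. For $r_+=0$ and $n\ge0$ this follows again from \eqref{vac}. By \eqref{dom}, the integrals in \eqref{T} converge absolutely and $\cT$ is continuous in $t$.

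We sum \eqref{local} over $n$, keep only finitely many of the nonnegative terms $\cV_n$, and integrate in time. For every $K$ this gives
\[
\cE(U(t),R)-\cE(U(t_0),R)\le\int_{t_0}^t\Bigl(\cT-\sum_{n\in I,\ |n|\le K}\cV_n\Bigr)\dd t' .
\]
Divide by $t-t_0$, let $t\downarrow t_0$, and then let $K\to\infty$. \qed

\end{document}
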